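\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
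\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}\newcommand{\GL}{\hat{\bx}_{\rm GL}}
\allowdisplaybreaks

\title{Sharp Rates and a Regularity Threshold for\\
Uniform Recovery from Nonlinear Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a structured signal observed through a Gaussian matrix and an unknown
link function. Abdalla, Balan and Chen \cite{ABC} showed that, for piecewise
Lipschitz links with separated jumps, the generalized Lasso and projected
gradient descent recover all sparse signals simultaneously at the single-signal
rate of Plan and Vershynin \cite{PV}, up to logarithmic factors. They removed
these factors for iterative hard thresholding with the sign link and left the
general case open. We remove them for every convex constraint and every cone,
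and for a much larger class of links: it is enough that the link be
$1/2$-H\"older in a mean-square sense. This covers all monotone links with
sub-Gaussian output, links of bounded $2$-variation, and the links of
\cite{ABC}. We also show that the exponent $1/2$ is sharp. For each
$\alpha<1/2$, there are $\alpha$-H\"older links and convex constraints with
nonuniform error $O(\theta)$ and uniform error of order $\theta^{2\alpha}$,
which matches our upper bound and which no decoder can improve by more than a
logarithmic factor. Under a cone structure there is no such threshold, and
every $\alpha>0$ gives the nonuniform rate. The main tool is a bound for
multiplier processes with discontinuous multipliers, proved by chaining with
clipped increments.
\end{abstract}

\section{Introduction}
Let $\cX$ be a set of structured unit vectors in $\R^n$. We wish to estimate
$\bx\in\cX$ from
\begin{equation}\label{model}
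 y_i=f_i(\ba_i^\top\bx),\qquad i\in[m]:=\{1,\dots,m\},
\end{equation}
without knowing the links $f_i$. An error bound is \emph{nonuniform} if it holds
with high probability for each signal fixed in advance. It is \emph{uniform} if
a single event of high probability serves all $\bx\in\cX$, so that the signal may
depend on the sensing vectors. This paper determines how regular the link must
be for the two kinds of bounds to have the same order.

\subsection{Setting and Prior (Non)Uniform Guarantees}
We use the model of \cite{GS,ABC}. Below, $g\sim N(0,1)$ is independent of the
link, and $\|X\|_{\psi_2}=\inf\{s>0:\E\exp(X^2/s^2)\le2\}$.

\begin{assumption}\label{as:model}
The rows $\ba_i^\top$ of $\bA\in\R^{m\times n}$ are i.i.d.\ $N(0,\bI_n)$, and
$\varnothing\ne\cX\subset\Sp^{n-1}$. The links $f_i$ are i.i.d.\ copies of a
possibly random function $f:\R\to\R$ and are independent of $\bA$. Moreover,
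\[
 \mu:=\E[f(g)g]>0,\qquad \xi(b):=f(b)-\mu b,\qquad
 \sigma:=\|\xi(g)\|_{\psi_2}\in(0,\infty).
\]
\end{assumption}

Given a closed set $\cK\supset\mu\cX$, we estimate $\mu\bx$ by the generalized
Lasso \cite{PV},
\begin{equation}\label{lasso}
 \GL\in\operatorname*{arg\,min}_{\bu\in\cK}\|\bA\bu-\by\|_2,
\end{equation}
or by projected gradient descent (PGD) \cite{OS},
\begin{equation}\label{pgd}
 \bx_{\ell+1}=P_\cK\Big(\bx_\ell-\frac1m\bA^\top(\bA\bx_\ell-\by)\Big),
 \qquad \bx_0\in\cK,
\end{equation}
where $P_\cK$ selects a nearest point of $\cK$.

Let $\B_p^n$ be the unit $\ell_p$ ball. For $\cU\subset\R^n$ and
$\bg\sim N(0,\bI_n)$, put $\omega(\cU)=\E\sup_{\bu\in\cU}\langle\bg,\bu\rangle$
and $\omega_s(\cU)=\omega(\cU\cap s\B_2^n)$. Let $\cN(\cU;r)$ be the least size
of a Euclidean $r$-net of $\cU$ contained in $\cU$. The set of $k$-sparse vectors
is $\Sigma^n_k$, and $\Sigma_k^{n,*}=\Sigma^n_k\cap\Sp^{n-1}$. The constants
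$C,c>0$ and those hidden in $\lesssim$ are universal unless stated otherwise,
while $C_\alpha$ depends only on $\alpha$. Suprema are assumed measurable.
For convex $\cK$ and $\phi>0$, the relevant complexity is
\[
 W_\phi:=\omega_1\Big(\frac{\cK-\mu\cX}{\phi}\Big).
\]

\begin{theorem}[Nonuniform recovery; {\cite[Theorem 1.9]{PV}}]\label{thm:pv}
Under Assumption \ref{as:model}, let $\cX=\{\bx\}$ and let $\cK\ni\mu\bx$ be
convex. If $m\gtrsim W_\phi^2\gtrsim1$, then with high probability
$\|\GL-\mu\bx\|_2\lesssim\sigma W_\phi/\sqrt m+\phi$.
\end{theorem}

Genzel and Stollenwerk \cite{GS} extended this bound to arbitrary $\cX$ for
Lipschitz links. They treat other links by Lipschitz approximation, which gives
the rate $m^{-1/4}$ in their examples with jumps. Their faster rates for one-bit
measurements rely on embedding theorems specific to those models.

Abdalla, Balan and Chen \cite{ABC} improved on this for the following class. Call
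$f$ \emph{$(\gamma,\beta)$-piecewise Lipschitz} if, in every realization, its
discontinuities are jumps at least $\beta\in(0,\infty]$ apart, it equals one of
its one-sided limits at each jump, and it is $\gamma$-Lipschitz on every open
interval containing no jump. For such a link, put
\begin{equation}\label{defA}
 A:=1+\frac{\mu+\gamma}{\sigma}+\frac1\beta .
\end{equation}
If the jumps are bounded by $\tau$, their main result \cite[Theorem 2.3]{ABC}
gives, under suitable conditions on $m$ and a covering radius $r$, a uniform
error of order
\begin{equation}\label{abc}
 \frac{\sigma\big(W_\phi+\sqrt{\log\cN(\cX;r)}+t\big)}{\sqrt m}
 +\phi+(\mu+\gamma)r+(\text{a term proportional to }\tau),
\end{equation}
where $t$ is a confidence parameter. They prove a similar bound for cones. The
two standard sparse settings are as follows.

\begin{assumption}[Sparse recovery]\label{as:sparse}
Either {\rm(a)} $\cX=\{\bx\in\Sigma^{n,*}_k:\|\bx\|_1=R\}$ and
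$\cK=\mu R\B_1^n$, or {\rm(b)} $\cX=\Sigma_k^{n,*}$ and $\cK=\Sigma_k^n$, in
which case \eqref{pgd} is iterative hard thresholding.
\end{assumption}

In both settings, for $m\gtrsim k\log(eAn/k)$, the error bound of
\cite[Corollaries 2.5 and 2.8]{ABC} is of order
\begin{equation}\label{abcsparse}
 \sigma\sqrt{\frac{D_m}{m}}+\tau\frac{D_m}{m}\sqrt{\log\frac{em}{D_m}},
 \qquad D_m=k\log\frac{eAn}{k}+k\log\frac{m}{k\log(en/k)}.
\end{equation}

\subsection{The Remaining Gap}
For \eqref{abc} to tend to zero, $r$ must tend to zero. For infinite $\cX$ the
entropy term then diverges, so this bound is never $O(m^{-1/2})$. For the sign
link under Assumption \ref{as:sparse}(b), the loss is removed in
\cite[Theorem 2.9]{ABC} by a VC argument. Other discontinuous links and the
convex setting are left open in \cite[Remark 2.10]{ABC}.

The class of links is a second limitation. It excludes power laws such as
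$\operatorname{sign}(b)|b|^{1/3}$, logarithmic quantizers whose jumps accumulate
at zero, and general H\"older functions.

To our knowledge, the results of \cite{GS,ABC} remain the best uniform guarantees
for unknown links. Later work treats instance optimality for specific links
\cite{CM} and lower bounds for one-bit measurements \cite{CMY}.

\subsection{Our Contributions}
We measure the regularity of the link by a mean-square H\"older exponent $\alpha$
(Assumption \ref{as:reg}). A jump has exponent $1/2$ in this sense. In the
informal statements below, constants may depend on the parameters of the link.

\begin{theorem}[Informal version of Corollary \ref{cor:free}]
If $\alpha=1/2$, and in particular if the link is monotone or piecewise
Lipschitz, then for every $\cX$ and every convex $\cK\supset\mu\cX$, the
generalized Lasso and PGD have uniform error $O(W_\phi/\sqrt m+\phi)$.
\end{theorem}

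\begin{theorem}[Informal version of Theorems \ref{thm:convex} and \ref{thm:lower}]
If $\alpha<1/2$, the uniform error has the additional term
$(\phi W_\phi/\sqrt m)^\alpha$, and this term cannot be improved in general.
\end{theorem}

The additional term disappears under a cone structure. In particular, under the
same sample size condition and with universal constants, we replace
\eqref{abcsparse} by
\begin{equation}\label{newsparse}
 \sigma\sqrt{\frac{k\log(eAn/k)}{m}} .
\end{equation}
No bound on the jumps is needed. Theorem \ref{thm:log} shows that $A$ cannot be
dropped from \eqref{newsparse}.

\paragraph{Outline.}
Section \ref{sec:main} states the results and sketches the arguments. Sections
\ref{sec:convex} and \ref{sec:cone} derive the recovery theorems from one bound on
a multiplier process, which is proved in Appendix \ref{app:core}. Section
\ref{sec:disc} discusses the method and its limits. The other appendices contain
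the examples of links, the lower bounds and standard tools.

\section{Main Results}\label{sec:main}
Define the local oscillation of $\xi$ by
\[
 O_s(b):=\sup_{|u|\le s}|\xi(b+u)-\xi(b)|.
\]

\begin{assumption}\label{as:reg}
There are $\alpha\in(0,1/2]$, $\Lambda\ge1$ and $L>0$ with the following
properties, where norms are taken over both $f$ and $g$.
\begin{enumerate}
\item[(C1)] (Mean-square H\"older continuity)
$\|O_s(g)\|_{L_2}\le L(\Lambda s)^\alpha$ for $0<s\le1/\Lambda$.
\item[(C2)] (Linear growth) There is a function $H\ge0$, determined by $f$, with
$\|H(g)\|_{\psi_2}\le L$ and $O_s(b)\le H(b)+L\Lambda s$ for all $b\in\R$, $s>0$.
\end{enumerate}
\end{assumption}

Thus $\xi$ varies by about $L$ over distances $1/\Lambda$. The quantity in (C1) is
a Gaussian version of the averaged modulus of Sendov and Popov \cite{SP}.
Condition (C1) with a larger exponent implies (C1) with exponent $1/2$. Additive
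noise does not change $O_s$.

The $p$-variation of $\xi$ on an interval is the supremum of
$(\sum_l|\xi(b_{l+1})-\xi(b_l)|^p)^{1/p}$ over finite increasing sequences in
that interval.

\begin{lemma}\label{lem:examples}
Under Assumption \ref{as:model}, Assumption \ref{as:reg} holds in each of the
following cases.
\begin{enumerate}
\item[(a)] For some $p\ge2$ and $\Lambda\ge1$, the $p$-variation $V_p(b)$ of $\xi$
on $[b-2/\Lambda,b+2/\Lambda]$ satisfies $\|V_p(g)\|_{\psi_2}\le M$. Then
$\alpha=1/p$ and $L=C(\sigma+M)$.
\item[(b)] Every realization of $f$ is monotone. Then $\alpha=1/2$,
$\Lambda=1+\mu/\sigma$ and $L=C\sigma$.
\item[(c)] $f$ is $(\gamma,\beta)$-piecewise Lipschitz. Then $\alpha=1/2$,
$\Lambda=8A$ and $L=C\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:examples}.
\end{proof}

Case (a) includes any sum of a $1/p$-H\"older function and a function of bounded
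variation.

\subsection{Convex $\cK$: PGD and Generalized Lasso}

\begin{theorem}[Convex constraints]\label{thm:convex}
Under Assumptions \ref{as:model} and \ref{as:reg}, let $\cK\supset\mu\cX$ be closed
and convex. For $\phi>0$ and $t\ge1$, set
\[
 \varepsilon:=\frac{W_\phi+\sqrt{\log\cN(\cX;1/\Lambda)}+t}{\sqrt m},\qquad
 \kappa:=\Big(\frac{\Lambda\phi W_\phi}{\mu\sqrt m}\Big)^\alpha,\qquad
 \mathsf B:=C_\alpha\big[(\sigma+L)\varepsilon+L\kappa\big]+\phi .
\]
If $\varepsilon\le c$ and $\kappa\le1$, then with probability at least
$1-Ce^{-t^2}$, for all $\bx\in\cX$, $\bx_0\in\cK$ and $\ell\ge0$,
\begin{equation}\label{concl}
 \|\bx_\ell-\mu\bx\|_2\le2^{-\ell}\|\bx_0-\mu\bx\|_2+\mathsf B,
 \qquad \|\GL-\mu\bx\|_2\le\mathsf B .
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
The details are in Section \ref{sec:convex}. As in \cite{ABC}, both errors are
controlled by the process $\frac1m\sum_i\xi_i(\ba_i^\top\bx)\ba_i^\top\bv$, where
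$\xi_i(b)=f_i(b)-\mu b$. We chain in $\bx$. The increments of a discontinuous link
are small in $L_2$ but not small enough in $\psi_2$, so at fine scales we clip
them. The clipped increments concentrate well. The error from clipping is
controlled by counting, at each scale, the measurements on which $\bx$ and its
approximation give very different outputs. Both contributions form geometric
series, even when $\alpha=1/2$.
\end{proof}

In contrast with \eqref{abc}, the covering radius $1/\Lambda$ depends only on the
link. When $\alpha=1/2$, both the covering number and $\kappa$ can be absorbed,
and we obtain the bound of Theorem \ref{thm:pv} for arbitrary $\cX$.

\begin{corollary}[Uniform recovery at the nonuniform rate]\label{cor:free}
Under Assumptions \ref{as:model} and \ref{as:reg} with $\alpha=1/2$, let
$\cK\supset\mu\cX$ be closed and convex, $0<\phi\le\mu$ and $t\ge1$. If
$m\ge C\Lambda^2(W_\phi+t)^2$, then with probability at least $1-Ce^{-t^2}$,
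\eqref{concl} holds for all $\bx\in\cX$ with
\[
 \mathsf B=C\Lambda\Big(\sigma+L+\frac{L^2}{\mu}\Big)\frac{W_\phi+t}{\sqrt m}+2\phi .
\]
\end{corollary}
\begin{proof}
Lemma \ref{lem:width} with $s=2$ gives
$\omega(\cX)\le\omega(\cX-\cX)\le2W_\phi$. By Sudakov's inequality,
$\sqrt{\log\cN(\cX;1/\Lambda)}\lesssim\Lambda W_\phi$. Hence
$\varepsilon\lesssim\Lambda(W_\phi+t)/\sqrt m$, and the condition on $m$ ensures
$\varepsilon\le c$ and $\kappa\le1$. Finally, $\sqrt{ab}\le a+b$ gives
$CL\kappa\le\phi+C^2L^2\Lambda W_\phi/(\mu\sqrt m)$.
\end{proof}

If the descent cone has small width, we can let $\phi$ tend to zero, and the
exponent affects only the constant.

\begin{corollary}[Descent cones]\label{cor:descent}
Under Assumptions \ref{as:model} and \ref{as:reg}, let $\cK\supset\mu\cX$ be closed
and convex, $t\ge1$, and
\[
 W_0:=\omega_1\Big(\bigcup_{\lambda\ge0}\lambda(\cK-\mu\cX)\Big),\qquad
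 d:=W_0^2+\log\cN(\cX;1/\Lambda)+t^2 .
\]
If $m\ge Cd$, then with probability at least $1-Ce^{-t^2}$, \eqref{concl} holds for
all $\bx\in\cX$ with $\mathsf B=C_\alpha(\sigma+L)\sqrt{d/m}$. Moreover,
$d\lesssim W_0^2\log(e\Lambda)+t^2$.
\end{corollary}
\begin{proof}
We have $W_\phi\le W_0$ for all $\phi$. Apply Theorem \ref{thm:convex} with $\phi$
so small that $\kappa\le\sqrt{d/m}$ and $\phi\le\sigma\sqrt{d/m}$. Letting
$\phi\to0$ in Lemma \ref{lem:width} gives $\omega_s(\cX-\cX)\le W_0s$. Starting
from $\cN(\cX;2)=1$ and applying Lemma \ref{lem:entropy}
$\lceil\log_2(2\Lambda)\rceil$ times proves the last claim.
\end{proof}

\subsection{PGD with a Cone}

\begin{theorem}[Conic constraints]\label{thm:cone}
Under Assumptions \ref{as:model} and \ref{as:reg}, let $\cK\supset\cX$ be a closed
cone, not necessarily convex. For $t\ge1$, put
$d:=\omega_1^2(\cK-\cK)+\log\cN(\cX;1/\Lambda)+t^2$. If $m\ge Cd$, then with
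probability at least $1-Ce^{-t^2}$, \eqref{concl} holds for all $\bx\in\cX$ with
\[
 \mathsf B=C_\alpha(\sigma+L)\sqrt{d/m}.
\]
Moreover, $d\lesssim\omega_1^2(\cK-\cK)\log(e\Lambda)+t^2$.
\end{theorem}
\begin{proof}
The same multiplier bound applies; see Section \ref{sec:cone}.
\end{proof}

\begin{corollary}[Uniform sparse recovery]\label{cor:sparse}
Under Assumptions \ref{as:model}, \ref{as:sparse} and \ref{as:reg}, suppose that
$m\ge Ck\log(e\Lambda n/k)$. With probability at least $1-Ce^{-k\log(en/k)}$,
\eqref{concl} holds for all $\bx\in\cX$ with
\[
 \mathsf B=C_\alpha(\sigma+L)\sqrt{\frac{k\log(e\Lambda n/k)}{m}} .
\]
\end{corollary}
\begin{proof}
The width $W_0$ in case (a) and the width $\omega_1(\cK-\cK)$ in case (b) are
$O(\sqrt{k\log(en/k)})$, and $\log\cN(\cX;r)\lesssim k\log(en/(kr))$ for
$r\le1$. These standard estimates are collected in \cite[Sections 1--2]{ABC}.
Take $t^2=k\log(en/k)$ in Corollary \ref{cor:descent} or Theorem \ref{thm:cone}.
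\end{proof}

\begin{remark}
By Lemma \ref{lem:examples}(c), Corollary \ref{cor:sparse} gives \eqref{newsparse}
and answers both parts of the question in \cite[Remark 2.10]{ABC}. By Lemma
\ref{lem:examples}(b), \eqref{newsparse} also holds for every monotone link, with
$A$ replaced by $1+\mu/\sigma$. For $n_1\times n_2$ matrices of rank at most $r$,
one has $\omega_1^2(\cK-\cK)\lesssim r(n_1+n_2)$, so Theorem \ref{thm:cone} gives
uniform error $O(\sqrt{r(n_1+n_2)/m})$ for each fixed link satisfying Assumption
\ref{as:reg}.
\end{remark}

\subsection{Sharpness of the Bounds}
The terms in Theorem \ref{thm:convex} with no nonuniform counterpart are $\kappa$
and the covering number. Neither can be removed.

\begin{theorem}[The threshold $\alpha=1/2$]\label{thm:lower}
Let $\alpha\in(0,1/2]$, $m\ge C$, $\phi\in(0,1]$, $\theta\in[m^{-1/2},1]$ and
$n=9m+2$. There are a deterministic link with $\mu=1$ and $\sigma\le2$ satisfying
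Assumption \ref{as:reg} with exponent $\alpha$, $\Lambda=1$ and $L=3$, a set
$\cX\subset\Sp^{n-1}$, and a closed convex set $\cK\supset\cX$ with
$W_\phi\le2\theta\sqrt m$, such that the following hold with probability at least
$0.9$.
\begin{enumerate}
\item[(a)] For some $\bx\in\cX$, every solution of \eqref{lasso} satisfies
$\|\GL-\bx\|_2\ge c(\phi\theta)^\alpha$.
\item[(b)] Two signals in $\cX$ at distance at least
$c(\phi\theta)^\alpha/\sqrt{\log m}$ produce the same observations.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof sketch]
The link has a ripple of period about $w$ and height $w^\alpha$, where
$w\asymp\phi\theta$. Each signal has a high-dimensional component of norm about
$w$. This component barely affects $W_\phi$, but it can set the phase of the
ripple in all $m$ measurements. Small Euclidean balls were used in a related way
for one-bit measurements in \cite{DMS,CMY}. The proof is in Appendix
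\ref{app:lower}.
\end{proof}

\begin{remark}
Take $\phi=\theta$ small. Each fixed signal is recovered with error $O(\theta)$ by
Theorem \ref{thm:pv}. The uniform error is at least $c\theta^{2\alpha}$ by (a). It
is at most $C_\alpha\theta^{2\alpha}$ by Theorem \ref{thm:convex}, with the
covering number bounded as in Corollary \ref{cor:free}. So the rate of Corollary
\ref{cor:free} fails for every $\alpha<1/2$. With $\theta=m^{-1/2}$, part (b) shows
that it fails for every decoder, even one that knows the link.
\end{remark}

\begin{theorem}[The dependence on $\Lambda$]\label{thm:log}
Let $n,\Lambda\ge C$, $m\ge Cn\log\Lambda$, $\cX=\Sp^{n-1}$, $\cK=\R^n$ and
$f(b)=b+\cos(\Lambda b)$. With probability at least $0.9$,
\[
 \sup_{\bx\in\cX}\|\GL-\bx\|_2\ge c\sqrt{\frac{n\log\Lambda}{m}} .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

This link has $\mu=1$, $\sigma\asymp1$ and $A\asymp\Lambda$, and it satisfies
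Assumption \ref{as:reg} with $\alpha=1/2$ and $L=1$. Thus Theorem \ref{thm:cone},
and \eqref{newsparse} with $k=n$, are attained up to universal constants.

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}
For $0\in\cV\subset\B_2^n$, define
\[
 Z(\cV):=\sup_{\bx\in\cX}\sup_{\bv\in\cV}
 \frac1m\sum_{i=1}^m\xi_i(\ba_i^\top\bx)\,\ba_i^\top\bv\ \ge0 .
\]
The first lemma is the reduction of \cite[Sections 3--4]{ABC}, which builds on
\cite{PVY,GS}. We include a proof that covers convex sets and cones together.

\begin{lemma}[Reduction to a multiplier process]\label{lem:reduce}
Let $\cK\supset\mu\cX$ be closed, $0\in\cV\subset\B_2^n$ and $\phi\ge0$. Suppose
that
\begin{equation}\label{dir}
 \be\in\max\{\|\be\|_2,\phi\}\,\cV\qquad\text{for all }\be\in\cK-\mu\cX .
\end{equation}
If $t\ge1$ and $\omega(\cV)+t\le c\sqrt m$, then with probability at least
$1-2e^{-t^2}$, \eqref{concl} holds for all $\bx\in\cX$ with
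$\mathsf B=4Z(\cV)+\phi$.
\end{lemma}
\begin{proof}
Let $\bM=\bI_n-\bA^\top\bA/m$. The set $\cU=(\cV+\cV)\cup(\cV-\cV)$ lies in
$2\B_2^n$ and has width at most $4\omega(\cV)$. By Lemma \ref{lem:gauss}(c), with
probability at least $1-2e^{-t^2}$ we have $|\langle\bu,\bM\bu\rangle|\le1/2$ on
$\cU$. Polarization gives $|\langle\bv,\bM\bv'\rangle|\le1/4$ for
$\bv,\bv'\in\cV$. We work on this event. Fix $\bx\in\cX$ and put
$\bw=\bA^\top(\by-\mu\bA\bx)/m$, so that $\langle\bv,\bw\rangle\le Z(\cV)$ for
$\bv\in\cV$.

Let $\be_\ell=\bx_\ell-\mu\bx$ and $d_\ell=\max\{\|\be_\ell\|_2,\phi\}$. The point
projected in \eqref{pgd} is $\mu\bx+\bM\be_\ell+\bw$. It is at least as close to
$\bx_{\ell+1}$ as to $\mu\bx$, so
\[
 \|\be_{\ell+1}\|_2^2\le2\langle\be_{\ell+1},\bM\be_\ell+\bw\rangle .
\]
With \eqref{dir}, this gives $d_{\ell+1}\le\max\{\phi,\,d_\ell/2+2Z(\cV)\}$. By
induction, $d_\ell\le2^{-\ell}\|\be_0\|_2+4Z(\cV)+\phi$.

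For $\be=\GL-\mu\bx$, optimality gives
$\|\bA\be\|_2^2/m\le2\langle\be,\bw\rangle$. If $\|\be\|_2>\phi$, then \eqref{dir}
yields $\frac34\|\be\|_2^2\le2\|\be\|_2Z(\cV)$, and hence $\|\be\|_2\le3Z(\cV)$.
\end{proof}

The next lemma shows that $W_\phi$ controls the signal set at all scales.

\begin{lemma}\label{lem:width}
Let $\cK\supset\mu\cX$ be convex and $\phi>0$. Then
$\cV=\phi^{-1}(\cK-\mu\cX)\cap\B_2^n$ satisfies \eqref{dir}, and
\[
 \omega_s(\cX-\cX)\le W_\phi\max\{s,\phi/\mu\}\qquad\text{for all }s>0 .
\]
\end{lemma}
\begin{proof}
Each set $\cK-\mu\bx$ is convex and contains $0$. Hence $\cK-\mu\cX$ and $\cV$ are
closed under multiplication by scalars in $[0,1]$, which gives \eqref{dir}. If
$\bx,\bx'\in\cX$ and $\|\bx'-\bx\|_2\le s$, then $\mu(\bx'-\bx)\in\cK-\mu\cX$. So
$\mu(\bx'-\bx)\in\max\{\mu s,\phi\}\cV$, and the bound follows by taking widths.
\end{proof}

The following bound is the main technical result.

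\begin{lemma}[Multiplier bound]\label{lem:core}
Under Assumptions \ref{as:model} and \ref{as:reg}, let $0\in\cV\subset\B_2^n$,
$t\ge1$ and
$\varepsilon=\big(\omega(\cV)+\sqrt{\log\cN(\cX;1/\Lambda)}+t\big)/\sqrt m$.
Suppose that $\varepsilon\le\delta\le1$ and
\begin{equation}\label{local}
 \omega_s(\cX-\cX)\le\sqrt m\Big(\delta s+\frac{\delta^{1/\alpha}}{\Lambda}\Big)
 \qquad\text{for }0<s\le1/\Lambda .
\end{equation}
Then $Z(\cV)\le C\sigma\varepsilon+C_\alpha L\delta$ with probability at least
$1-Ce^{-t^2}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $\cV$ from Lemma \ref{lem:width}, so that $\omega(\cV)=W_\phi$, and let
$\delta=\max\{\varepsilon,\kappa\}$. Then $W_\phi\le\delta\sqrt m$ and
$W_\phi\phi/\mu\le\sqrt m\,\delta^{1/\alpha}/\Lambda$. Hence \eqref{local} holds,
and the theorem follows from Lemmas \ref{lem:reduce} and \ref{lem:core}.
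\end{proof}

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}
Let $\cV=(\cK-\cK)\cap\B_2^n$. Since $\cK-\cK$ is a cone containing $\cK-\mu\cX$
and $\cX-\cX$, condition \eqref{dir} holds with $\phi=0$, and
$\omega_s(\cX-\cX)\le s\,\omega(\cV)$ for all $s>0$. Thus \eqref{local} holds with
$\delta=\varepsilon\le\sqrt{3d/m}$. Lemmas \ref{lem:reduce} and \ref{lem:core} give
the error bound. The estimate on $d$ follows by iterating Lemma \ref{lem:entropy},
as in Corollary \ref{cor:descent}. \qed

\section{Discussions}\label{sec:disc}
The nonuniform error bound extends to all signal sets and convex constraints when
the link has mean-square H\"older exponent $1/2$, and it does not extend for any
smaller exponent. Jumps therefore cause no loss in the rate, while finer
oscillations can.

\paragraph{Relation to earlier techniques.}
Truncation within a chaining argument goes back to Bass \cite{Bass} and Ossiander
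\cite{Oss}, who work with brackets. Here the natural bracket for a ball of radius
$r$ in $\cX$ must allow for the largest displacement of $\ba^\top\bx$ over the
ball, which can be far larger than $r$. We instead use the fact that each signal
in the ball displaces only a few measurements by that much. This counting idea
appears at a single scale in \cite{DM,XJ,ABC}; we apply it along the chain. For
indicators of half-lines, Bartl and Mendelson \cite{BM} obtain uniform bounds on
Gaussian marginals in terms of Talagrand's $\gamma_1$ functional. Lemma
\ref{lem:core} needs only local Gaussian widths and one covering number.

\paragraph{Limitations.}
As in \cite{GS,ABC}, our bounds involve the width of $\cK-\mu\cX$, which can exceed
that of each individual set $\cK-\mu\bx$. We have not optimized the dependence on
the link in Corollary \ref{cor:free}; outside the conic settings, the comparison
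with \eqref{abc} and Theorem \ref{thm:pv} is up to a constant depending on the
link. Theorem \ref{thm:lower} is a worst-case statement over a class with fixed
parameters, and its link depends on $\phi\theta$. We do not know whether the factor
$\sqrt{\log m}$ in its part (b) can be removed.

\appendix

\section{Proof of Lemma \ref{lem:examples}}\label{app:examples}
Let $r=1/\Lambda\le1$, and let $\varphi$ be the standard normal density. If
$F\ge0$ is a random function independent of $g$, Cauchy--Schwarz gives
\begin{equation}\label{shift}
 \E F(g+u)=\E\big[F(g)e^{ug-u^2/2}\big]\le e^{u^2/2}\big(\E F(g)^2\big)^{1/2}.
\end{equation}
Taking $F=\exp(\xi^2/(2\sigma^2))$ shows that
$\|\xi(g+u)\|_{\psi_2}\lesssim\sigma$ for $|u|\le3$.

\paragraph{(a).}
Let $0<s\le r$. If points $z_l\in[b-r,b+r]$ form an arithmetic progression with
step $2s$, then the intervals $[z_l-s,z_l+s]$ have disjoint interiors and lie in
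$[b-2r,b+2r]$. Hence $\sum_lO_s(z_l)^p\le V_p(b)^p$. Integrating over the offset of
the progression gives $\int_{b-r}^{b+r}O_s(z)^p\,dz\le2sV_p(b)^p$. By Jensen's
inequality,
\[
 \frac1{2r}\int_{b-r}^{b+r}O_s(z)^2\,dz\le(\Lambda s)^{2/p}V_p(b)^2 .
\]
Multiply by $\varphi(b)$, integrate, and average over $f$. For $|u|\le1$ we have
$\frac12(\varphi(z+u)+\varphi(z-u))=\varphi(z)e^{-u^2/2}\cosh(zu)\ge
e^{-1/2}\varphi(z)$. Fubini's theorem therefore gives
$\E O_s(g)^2\le e^{1/2}(\Lambda s)^{2/p}M^2$, which is (C1).

For (C2), put $K=\sigma+M$ and $F=|\xi|+V_p$. Then $\|F(g)\|_{\psi_2}\le K$, and
$|\xi(b+u)|\le F(b)$ for $|u|\le r$. Define
\[
 F^*(b)=\sup_{j\in\mathbb Z}\big(F(b+jr)-2K|j|\big)\ge0 .
\]
Rounding $\Lambda u$ toward zero gives $|\xi(b+u)|\le F^*(b)+2K\Lambda|u|$ for all
$u$. Thus $O_s(b)\le2F^*(b)+2K\Lambda s$. Applying \eqref{shift} to indicators, for
$z\ge0$ we get
\[
 \Prob\big(F^*(g)>Kz\big)\le\sum_{j\in\mathbb Z}\sqrt2\,e^{j^2/2}e^{-(2|j|+z)^2/2}
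 \le Ce^{-z^2/2}.
\]
So (C2) holds with $H=2F^*$ and $L=CK$.

\paragraph{(b).}
The $2$-variation is at most the total variation. For monotone $f$, this gives
\[
 V_2(b)\le|f(b+2r)-f(b-2r)|+4\mu r\le|\xi(b+2r)|+|\xi(b-2r)|+8\mu r .
\]
Since $\mu r\le\sigma$, part (a) applies with $M=C\sigma$.

\paragraph{(c).}
Since $6r<\beta$, the interval $[b-3r,b+3r]$ contains at most one jump. If this jump
lies in $[b-2r,b+2r]$, its size is at most
$|\xi(b+3r)-\xi(b-3r)|+6r(\mu+\gamma)$. In all cases,
\[
 V_2(b)\le|\xi(b+3r)|+|\xi(b-3r)|+10r(\mu+\gamma).
\]
Since $r(\mu+\gamma)\le\sigma$, part (a) again applies with $M=C\sigma$. \qed

\section{Proof of Lemma \ref{lem:core}}\label{app:core}
Replacing $f$ by $f/L$, we assume $L=1$ throughout this appendix. Let
$\ba\sim N(0,\bI_n)$ be independent of $f$. Splitting $\ba$ into its components
along and orthogonal to $\bp$, and using $\E[\xi(g)g]=0$, we obtain
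\begin{equation}\label{centered}
 \E\big[\xi(\ba^\top\bp)\,\ba\big]=0\qquad\text{for all }\bp\in\Sp^{n-1}.
\end{equation}
Conditions (C1) and (C2) together give
\begin{equation}\label{allscales}
 \|O_s(g)\|_{L_2}\le(\Lambda s)^\alpha+\Lambda s\qquad\text{for all }s>0 .
\end{equation}

\subsection{A Single Increment}
\begin{lemma}\label{lem:inc}
Let $\bp,\bp'\in\Sp^{n-1}$ with $\rho:=\Lambda\|\bp-\bp'\|_2\le2$, and let
$\Delta=\xi(\ba^\top\bp')-\xi(\ba^\top\bp)$. Then $\|\Delta\|_{\psi_2}\lesssim1$
and $\|\Delta\|_{L_2}\lesssim\rho^\alpha$.
\end{lemma}
\begin{proof}
By (C2), $|\Delta|\le H(\ba^\top\bp)+\Lambda|\ba^\top(\bp'-\bp)|$. This proves the
first claim, and also the second when $\rho\ge1$. Let $\rho<1$. The Gaussian
variables $G=\ba^\top(\bp'+\bp)/2$ and $U=\ba^\top(\bp'-\bp)/2$ are independent.
The variance of $G$ lies in $[3/4,1]$, so its density is at most twice the standard
normal density. Since $|\Delta|\le2O_{|U|}(G)$, conditioning on $U$ and using
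\eqref{allscales} gives
$\E\Delta^2\lesssim\E[|\Lambda U|^{2\alpha}+|\Lambda U|^2]\lesssim\rho^{2\alpha}$.
\end{proof}

The next lemma uses the orthogonal decomposition of \cite{PV}. Its leading term is
small when the multiplier is small in $L_2$.

\begin{lemma}\label{lem:one}
Let $\bP$ be an orthogonal projection of rank at most two, and let $h=h(f,\bP\ba)$
satisfy $\|h\|_{L_2}\le\nu$ and $\|h\|_{\psi_2}\le T$. Put $h_i=h(f_i,\bP\ba_i)$.
If $\eta\ge\omega^2(\cV)/m$, then with probability at least $1-7e^{-\eta m}$,
\[
 \sup_{\bv\in\cV}\Big(\frac1m\sum_{i=1}^mh_i\ba_i^\top\bv-\E[h\,\ba^\top\bv]\Big)
 \lesssim\nu^{2/3}T^{1/3}\sqrt\eta+T\eta .
\]
\end{lemma}
\begin{proof}
By homogeneity, assume $T=1$. Let $G=G(f,\ba)$ satisfy $\|G\|_{\psi_2}\le2$, and put
$Y=hG$. For $|\lambda|\le c$, H\"older's inequality gives
\[
 \log\E e^{\lambda(Y-\E Y)}\le\lambda^2\E\big[Y^2e^{|\lambda Y|}\big]
 \le\lambda^2(\E h^2)^{2/3}\big(\E[h^2G^6e^{3|\lambda Y|}]\big)^{1/3}
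 \le C\lambda^2\nu^{4/3}.
\]
By Chernoff's bound, the i.i.d.\ copies $Y_i$ satisfy
\begin{equation}\label{bern}
 \Big|\frac1m\sum_iY_i-\E Y\Big|\lesssim\nu^{2/3}\sqrt\eta+\eta
\end{equation}
with probability at least $1-2e^{-\eta m}$. Apply this with $G=\ba^\top\be$ for
each $\be$ in an orthonormal basis of the range of $\bP$. This bounds the
contribution of $\bP\bv$ for all $\bv\in\B_2^n$. Apply it also with $G=h$. Since
$\E h^2\le\min\{\nu^2,1\}\le\nu^{4/3}$, we get
$S^2:=\frac1m\sum_ih_i^2\lesssim\nu^{4/3}+\eta$.

The contribution of $(\bI_n-\bP)\bv$ has mean zero. Conditionally on
$(f_i,\bP\ba_i)_{i\le m}$, the vector $\frac1m\sum_ih_i(\bI_n-\bP)\ba_i$ has the law
of $Sm^{-1/2}(\bI_n-\bP)\bg$. Projections do not increase Gaussian width. By Lemma
\ref{lem:gauss}(b), with probability at least $1-e^{-\eta m}$, this contribution is
at most
\[
 Sm^{-1/2}\big(\omega(\cV)+\sqrt{2\eta m}\big)\lesssim S\sqrt\eta
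 \lesssim\nu^{2/3}\sqrt\eta+\eta
\]
for all $\bv\in\cV$.
\end{proof}

\subsection{The Chaining Argument}
In this subsection, constants hidden in $\lesssim$ may depend on $\alpha$.

\paragraph{Choosing the scales.}
Set
\[
 J=\Big\lfloor\frac1\alpha\log_2\frac1\delta\Big\rfloor,\qquad
 j_0=J-\Big\lfloor\frac23\log_2\frac1\delta\Big\rfloor\in[0,J].
\]
For $0\le j\le J$, define
\[
 r_j=\frac{2^{-j}}{\Lambda},\qquad q_j=4^{j-J},\qquad
 \lambda_j=\log\frac e{q_j},\qquad \eta_j=(j+1)\delta^2+q_j,
\]
and $\cU_j=(\cX-\cX)\cap r_j\B_2^n$. We have
$\delta^{1/\alpha}\le2^{-J}\le2\delta^{1/\alpha}$. Together with $\alpha\le1/2$,
the definition of $j_0$ and \eqref{local}, this gives
\begin{equation}\label{scales}
 2^{-\alpha j}\le2\delta q_j^{-1/4},\qquad
 \delta^{4/3}\le q_{j_0}\le4\delta^{4/3},\qquad
 \omega(\cU_j)\le r_j\sqrt m\,(\delta+\sqrt{q_j}).
\end{equation}
For each $a>0$, the sum $\sum_{j\le J}q_j^a\lambda_j$ is bounded by a constant
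depending only on $a$.

Let $\cS_j\subset\cX$ be a minimal $r_j$-net, and let $\pi_j\bx\in\cS_j$ be a point
nearest to $\bx$. Then $\bx-\pi_j\bx\in\cU_j$. Since $\log|\cS_0|\le\delta^2m$,
Lemma \ref{lem:entropy} and \eqref{scales} give
\begin{equation}\label{ent}
 \log|\cS_j|\le\delta^2m+Cm\sum_{l<j}(\delta^2+q_l)\le Cm\eta_j .
\end{equation}
For $j\ge j_0$ we have $\delta^2\le\delta^{2/3}q_j$. As
$(J+1)\delta^{2/3}\lesssim1$, it follows that
\begin{equation}\label{fine}
 1/m\le\delta^2\le q_j,\qquad \eta_j\lesssim q_j\qquad(j_0\le j\le J).
\end{equation}
Finally, $\delta^2m\ge t^2\ge1$ implies
\begin{equation}\label{fail}
 \sum_{j=0}^Je^{-m\eta_j}+\sum_{j=j_0}^Je^{-mq_j}\le Ce^{-t^2}.
\end{equation}

\paragraph{The decomposition.}
Write $[z]_T=\max\{-T,\min\{z,T\}\}$. Let $T_j=\infty$ for $j<j_0$, and
$T_j=\delta q_j^{-7/8}$ for $j_0\le j\le J$. Put
\[
 D_{j,i}(\bx)=\xi_i(\ba_i^\top\bx)-\xi_i(\ba_i^\top\pi_j\bx),\qquad
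 \Delta_{j,i}(\bx)=\xi_i(\ba_i^\top\pi_{j+1}\bx)-\xi_i(\ba_i^\top\pi_j\bx),
\]
so that $\Delta_{j,i}=D_{j,i}-D_{j+1,i}$. Then
\begin{gather}
 \xi_i(\ba_i^\top\bx)=\xi_i(\ba_i^\top\pi_0\bx)
 +\sum_{j=0}^{J-1}[\Delta_{j,i}(\bx)]_{2T_j}+R_i(\bx),\label{decomp}\\
 R_i(\bx):=D_{j_0,i}(\bx)-\sum_{j=j_0}^{J-1}[\Delta_{j,i}(\bx)]_{2T_j}.\notag
\end{gather}
We multiply \eqref{decomp} by $\ba_i^\top\bv$, average over $i$, and bound the
contribution of each term uniformly in $(\bx,\bv)$.

\paragraph{The first net.}
For $\bp\in\cS_0$, apply Lemma \ref{lem:one} with $h=\xi(\ba^\top\bp)$,
$\nu=T=\sigma$ and $\eta=\varepsilon^2$. The mean vanishes by \eqref{centered}, and
$\eta m\ge\log|\cS_0|+t^2$. By a union bound, the first term contributes at most
$C\sigma\varepsilon$, with probability at least $1-7e^{-t^2}$.

\paragraph{The increments.}
Fix $j<J$. By \eqref{ent} and $\eta_{j+1}\le4\eta_j$, there are at most
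$e^{C_0m\eta_j}$ pairs $(\bp,\bp')\in\cS_j\times\cS_{j+1}$. For each pair with
$\|\bp-\bp'\|_2\le2r_j$, let $\Delta$ be as in Lemma \ref{lem:inc}, and apply Lemma
\ref{lem:one} to $h=[\Delta]_{2T_j}$ with $\eta=(C_0+1)\eta_j$. We may take
\[
 \nu=C2^{-\alpha j}\lesssim\delta q_j^{-1/4},\qquad T=C\min\{1,T_j\}.
\]
The resulting bounds hold for all such pairs with probability at least
$1-7e^{-m\eta_j}$.

For $j<j_0$ there is no clipping, so the mean vanishes by \eqref{centered}. By
\eqref{scales}, the total contribution of these levels is at most a constant times
\begin{align*}
 \sum_{j<j_0}\big(2^{-2\alpha j/3}\sqrt{\eta_j}+\eta_j\big)
 &\lesssim\delta\sum_{j\ge0}2^{-2\alpha j/3}\sqrt{j+1}
   +\delta^{2/3}\sum_{j<j_0}q_j^{1/3}+J^2\delta^2+q_{j_0}\\
 &\lesssim\delta+\delta^{10/9}+J^2\delta^2+\delta^{4/3}\lesssim\delta .
\end{align*}

For $j\ge j_0$, \eqref{fine} bounds the deviation from the mean by a constant times
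\[
 (\delta q_j^{-1/4})^{2/3}(\delta q_j^{-7/8})^{1/3}q_j^{1/2}+\delta q_j^{1/8}
 =\delta\big(q_j^{1/24}+q_j^{1/8}\big).
\]
Clipping creates a bias. Since $|\Delta-h|\le|\Delta|^{3/2}T_j^{-1/2}$, identity
\eqref{centered} and H\"older's inequality give
\[
 \big|\E[h\,\ba^\top\bv]\big|=\big|\E[(\Delta-h)\ba^\top\bv]\big|
 \le T_j^{-1/2}\|\Delta\|_{L_2}^{3/2}\|\ba^\top\bv\|_{L_4}
 \lesssim\delta q_j^{1/16}.
\]
Summing over $j$, these levels also contribute $O(\delta)$.

\paragraph{Counting large discrepancies.}
For $j_0\le j\le J$, let $\cG_j(\bx)=\{i:|D_{j,i}(\bx)|>T_j\}$. We claim that, with
probability at least $1-5e^{-mq_j}$,
\begin{equation}\label{count}
 \sup_{\bv\in\cV}\|\bA\bv\|_{(q_j)}\le C\sqrt{q_j\lambda_j},\quad
 \sup_{\bu\in\cU_j}\|\bA\bu\|_{(q_j)}\le Cr_j\sqrt{q_j\lambda_j},\quad
 \sup_{\bx\in\cX}|\cG_j(\bx)|\lesssim q_jm,
\end{equation}
where $\|\bz\|_{(q)}^2:=\max_{|I|\le qm}\frac1m\sum_{i\in I}z_i^2$.

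The first two bounds follow from Lemma \ref{lem:top}(a), whose hypothesis holds by
\eqref{scales} and \eqref{fine}. For the third, put $s_j=C_1r_j\sqrt{\lambda_j}$
with $C_1$ a large universal constant. Since $\lfloor q_jm\rfloor\ge q_jm/2$, the
second bound implies that, for each $\bx$, fewer than $q_jm$ indices satisfy
$|\ba_i^\top(\bx-\pi_j\bx)|>s_j$. Every other index in $\cG_j(\bx)$ satisfies
$O_{s_j,i}(\ba_i^\top\pi_j\bx)>T_j$, where $O_{s,i}$ is the oscillation of $\xi_i$.

By \eqref{allscales} and \eqref{scales},
$\|O_{s_j}(g)\|_{L_2}\lesssim2^{-\alpha j}\sqrt{\lambda_j}
\lesssim\delta q_j^{-1/4}\sqrt{\lambda_j}$. Hence
\[
 \Prob\big(O_{s_j}(g)>T_j\big)
 \lesssim\frac{\delta^2q_j^{-1/2}\lambda_j}{\delta^2q_j^{-7/4}}
 =q_j^{5/4}\lambda_j\lesssim q_j .
\]
For fixed $\bp\in\cS_j$, the number $N$ of indices with
$O_{s_j,i}(\ba_i^\top\bp)>T_j$ is therefore binomial with mean $O(q_jm)$. As
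$\E e^N\le e^{2\E N}$, we have $\Prob(N>2\E N+z)\le e^{-z}$. Take
$z=\log|\cS_j|+q_jm$, which is $O(q_jm)$ by \eqref{ent} and \eqref{fine}. A union
bound over $\cS_j$ completes the proof of \eqref{count}.

\paragraph{The remainder.}
We suppress the argument $\bx$. For every $i$,
\begin{equation}\label{rem}
 |R_i|\le\delta+|D_{j_0,i}|\,\mathbf 1_{\{i\in\cG_{j_0}\}}
 +14\sum_{j=j_0}^JT_j\mathbf 1_{\{i\in\cG_j\}} .
\end{equation}
To see this, note that $\Delta_{j,i}$ is not clipped when
$i\notin\cG_j\cup\cG_{j+1}$, and that $\sum_{j\ge l}2T_j\le3T_l$ for $l\ge j_0$. If
$i$ lies in no $\cG_j$, then $|R_i|=|D_{J,i}|\le T_J=\delta$. Otherwise, let $l$ be
the least index with $i\in\cG_l$. If $l=j_0$, then
$|R_i|\le|D_{j_0,i}|+3T_{j_0}$. If $l>j_0$, the increments with $j\le l-2$
telescope, and
\[
 |R_i|=\Big|D_{l-1,i}-\sum_{j=l-1}^{J-1}[\Delta_{j,i}]_{2T_j}\Big|
 \le4T_{l-1}=4\cdot2^{7/4}T_l\le14T_l .
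\]

By \eqref{count}, each $\cG_j$ is a union of $O(1)$ sets of size at most $q_jm$.
Hence $\frac1m\sum_{i\in\cG_j}(\ba_i^\top\bv)^2\lesssim q_j\lambda_j$, and
Cauchy--Schwarz gives
\[
 \sum_{j=j_0}^J\frac{T_j}{m}\sum_{i\in\cG_j}|\ba_i^\top\bv|
 \lesssim\sum_{j=j_0}^JT_jq_j\sqrt{\lambda_j}
 =\delta\sum_{j=j_0}^Jq_j^{1/8}\sqrt{\lambda_j}\lesssim\delta .
\]
The first term of \eqref{rem} contributes $O(\delta)$, by \eqref{count} with $j=J$.

For the middle term, write $q=q_{j_0}$ and $\lambda=\lambda_{j_0}$. By (C2),
\[
 |D_{j_0,i}|\le H_i(\ba_i^\top\pi_{j_0}\bx)+\Lambda|\ba_i^\top(\bx-\pi_{j_0}\bx)| .
\]
Apply Lemma \ref{lem:top}(b) to $(H_i(\ba_i^\top\bp))_{i\le m}$ for each
$\bp\in\cS_{j_0}$, with $u=\log|\cS_{j_0}|+qm\lesssim qm$. Combine this with
\eqref{count} and $\Lambda r_{j_0}\le1$. Outside a further event of probability
$e^{-qm}$, we obtain $\frac1m\sum_{i\in\cG_{j_0}}D_{j_0,i}^2\lesssim q\lambda$ for
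all $\bx$. By Cauchy--Schwarz,
\[
 \frac1m\sum_{i\in\cG_{j_0}}|D_{j_0,i}|\,|\ba_i^\top\bv|\lesssim q\lambda
 \lesssim\delta^{4/3}\log\frac e\delta\lesssim\delta .
\]

Adding all contributions gives $Z(\cV)\le C\sigma\varepsilon+C_\alpha\delta$. By
\eqref{fail}, the total failure probability is at most $Ce^{-t^2}$. \qed

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:log}}\label{app:lower}

\subsection{Proof of Theorem \ref{thm:lower}}
\paragraph{The construction.}
Let $w=10^{-6}\phi\theta$, $h=w^\alpha/2$ and $\rho=(1-\pi^2w^2)^{1/2}$. Since
$\alpha\le1/2$, we have $h\gtrsim(\phi\theta)^\alpha$ and $w\le h/500$. Define
\[
 f(b)=b+w^\alpha\cos(b/w),\qquad
 \cX=\rho\Sp^1\times\pi w\Sp^{9m-1},\qquad
 \cK=\B_2^2\times\pi w\B_2^{9m}.
\]
The cosine is even, so $\mu=1$ and $\sigma\le2$. Also
$O_s\le w^\alpha\min\{2,s/w\}\le2\min\{1,s^\alpha\}$, so Assumption \ref{as:reg}
holds with $\Lambda=1$, $L=3$ and $H\equiv2$. The inclusion
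$(\cK-\cX)\cap\phi\B_2^n\subset\phi\B_2^2\times2\pi w\B_2^{9m}$ gives
\[
 W_\phi\le\sqrt2+6\pi w\sqrt m/\phi\le2\theta\sqrt m .
\]

Write $\bA=[\bA_1,\bA_2]$, where $\bA_1$ has two columns. By Lemma
\ref{lem:gauss}(d), with probability at least $1-Ce^{-cm}$, the singular values of
$\bA_1$ are at least $\sqrt m/2$, and the $m$ singular values of $\bA_2$ lie in
$[\sqrt m,5\sqrt m]$. On this event we have the following property.
\begin{quote}
$(*)$ If $\bp\in\rho\Sp^1$ and $\|\by-\bA_1\bp\|_\infty\le h$, then some signal
$(\bp,\bu)\in\cX$ produces the observations $\by$.
\end{quote}
Indeed, on $[b-\pi w,b+\pi w]$ the function $\cos(\cdot/w)$ takes both values
$\pm1$. Since $\pi w\le h$ and $f$ is continuous, the image of this interval under
$f$ contains $[b-h,b+h]$. So there is $\bz$ with $\|\bz\|_\infty\le\pi w$ and
$f((\bA_1\bp)_i+z_i)=y_i$ for all $i$. The least-norm solution of $\bA_2\bu=\bz$ has
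norm at most $\pi w$. Adding a vector from the kernel of $\bA_2$ makes its norm
exactly $\pi w$.

\paragraph{Part (a).}
Fix $\bp,\bp'\in\rho\Sp^1$ at distance $d=h/4$, and put
$\by=\bA_1\bp+[\bA_1(\bp'-\bp)]_h$, where each entry is clipped to $[-h,h]$. By
$(*)$, some $\bx=(\bp,\bu)\in\cX$ produces $\by$. From
$\varphi(4+u)\le\varphi(4)e^{-4u}$ we get
\[
 \E\|\by-\bA_1\bp'\|_2^2=md^2\,\E(|g|-4)_+^2\le md^2\varphi(4)/16\le10^{-5}md^2 .
\]
By Markov's inequality, $\|\by-\bA_1\bp'\|_2\le d\sqrt m/30$ with probability at
least $0.99$. Let $\GL=(\hat\bp,\hat\bu)$. Since $(\bp',0)\in\cK$,
\[
 \frac{\sqrt m}{2}\|\hat\bp-\bp'\|_2
 \le\|\bA\GL-\by\|_2+\|\by-\bA_1\bp'\|_2+\|\bA_2\hat\bu\|_2
 \le\sqrt m\Big(\frac d{15}+5\pi w\Big).
\]
As $w\le d/125$, this gives $\|\hat\bp-\bp'\|_2\le d/2$. Therefore
$\|\GL-\bx\|_2\ge\|\hat\bp-\bp\|_2\ge h/8$.

\paragraph{Part (b).}
Now fix $\bp,\bp'\in\rho\Sp^1$ at distance $h/(2\sqrt{\log m})$. With probability at
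least $1-2/m$, we have $\|\bA_1(\bp-\bp')\|_\infty\le h$. By $(*)$, the vector
$\by=\bA_1\bp$ is then produced by signals of both forms $(\bp,\bu)$ and
$(\bp',\bu')$.

For large $m$, all the events above hold together with probability at least $0.9$.
\qed

\subsection{Proof of Theorem \ref{thm:log}}
Let $\cS$ be a maximal set of unit vectors with last coordinate zero such that
$\|\bx\pm\bx'\|_2\ge4/\Lambda$ for distinct $\bx,\bx'\in\cS$. Then $\cS$ is
$4/\Lambda$-separated, and $\cS\cup(-\cS)$ is a $4/\Lambda$-net of
$\Sp^{n-2}\times\{0\}$. The usual volume estimates give
$\log|\cS|\asymp n\log\Lambda$.

Put $\bz_\bx=(\cos(\Lambda\ba_i^\top\bx))_{i\le m}$. For distinct $\bx,\bx'\in\cS$,
\[
 \frac1m\E\|\bz_\bx-\bz_{\bx'}\|_2^2
 =1+e^{-2\Lambda^2}-e^{-\Lambda^2\|\bx-\bx'\|_2^2/2}
   -e^{-\Lambda^2\|\bx+\bx'\|_2^2/2}\ge1-2e^{-8}.
\]
By Hoeffding's inequality, $\|\bz_\bx-\bz_{\bx'}\|_2^2\ge m/2$ for all such pairs,
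with probability at least $1-|\cS|^2e^{-cm}$. The last column $\bg$ of $\bA$ is
independent of these vectors, and $\|\bz_\bx\|_2\le\sqrt m$. Conditionally on the
other columns, Lemma \ref{lem:gauss}(a) and (b) give
\[
 \max_{\bx\in\cS}\langle\bg,\bz_\bx\rangle\ge c\sqrt{m\log|\cS|}
\]
with probability at least $1-|\cS|^{-c}$. Also, $\|\bA\|_{\rm op}\le3\sqrt m$ with
probability at least $1-2e^{-m/2}$. The normal equations read
$\bA^\top\bA(\GL-\bx)=\bA^\top\bz_\bx$, so
\[
 \|\GL-\bx\|_2\ge\frac{\|\bA^\top\bz_\bx\|_2}{9m}
 \ge\frac{\langle\bg,\bz_\bx\rangle}{9m}.
\]
Taking the maximum over $\cS$ completes the proof. \qed

\section{Technical Lemmas}
\begin{lemma}[Standard Gaussian estimates; see {\cite[Chapters 5, 7 and 9]{V}}]
\label{lem:gauss}
Let $\cU\subset\rho\B_2^n$ be nonempty, let $z\ge0$, and let $\mathbf G$ be an
$l\times n$ standard Gaussian matrix.
\begin{enumerate}
\item[(a)] (Sudakov) $r\sqrt{\log\cN(\cU;r)}\le C\omega(\cU)$ for all $r>0$.
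\item[(b)] (Concentration) For each sign,
$\Prob\big(\pm(\sup_{\bu\in\cU}\langle\bg,\bu\rangle-\omega(\cU))>\rho z\big)
\le e^{-z^2/2}$.
\item[(c)] (Matrix deviation) If $0\in\cU$, then with probability at least
$1-2e^{-z^2}$,
\[
 \sup_{\bu\in\cU}\big|\|\mathbf G\bu\|_2-\sqrt l\,\|\bu\|_2\big|
 \le C(\omega(\cU)+\rho z).
\]
\item[(d)] If $l\ge n$, then with probability at least $1-2e^{-z^2/2}$, all singular
values of $\mathbf G$ are within $\sqrt n+z$ of $\sqrt l$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:entropy}
For $s>0$, we have
$\log\cN(\cX;s/2)\le\log\cN(\cX;s)+Cs^{-2}\omega_s^2(\cX-\cX)$.
\end{lemma}
\begin{proof}
For each $\bp$ in a minimal $s$-net, the set $\cX\cap(\bp+s\B_2^n)$ is a translate
of a subset of $(\cX-\cX)\cap s\B_2^n$. Cover it at radius $s/2$ using Lemma
\ref{lem:gauss}(a).
\end{proof}

Part (a) of the last lemma is a form of \cite[Theorem 2.10]{DM}.

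\begin{lemma}\label{lem:top}
Let $q\in[1/m,1]$ and $\|\bz\|_{(q)}^2=\max_{|I|\le qm}\frac1m\sum_{i\in I}z_i^2$.
\begin{enumerate}
\item[(a)] If $0\in\cU\subset\rho\B_2^n$ and $\omega(\cU)\le2\rho\sqrt{qm}$, then
$\sup_{\bu\in\cU}\|\bA\bu\|_{(q)}\le C\rho\sqrt{q\log(e/q)}$ with probability at
least $1-2e^{-qm}$.
\item[(b)] If $z_1,\dots,z_m$ are independent with $\|z_i\|_{\psi_2}\le1$, and
$u\ge0$, then $\|\bz\|_{(q)}^2\le2q\log(e/q)+u/m$ with probability at least
$1-e^{-u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to take a union bound over the sets $I$ of size $\lfloor qm\rfloor$, of
which there are at most $(e/q)^{qm}$. For (a), apply Lemma \ref{lem:gauss}(c) to the
rows in $I$ with $z^2=2qm\log(e/q)$. For (b), use Markov's inequality and
$\E\exp(\sum_{i\in I}z_i^2)\le2^{qm}$.
\end{proof}

\end{document}
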